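\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\lu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\title{Irreducible connected subgroups of $SO(2,n)$:\\ a short algebraic proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the classification, due to Di Scala and Leistner, of the connected subgroups of $SO(2,n)$ that are irreducible on $\R^{2,n}$. The Lie algebra of such a group contains $\lsl(2,\R)$, and the diagonal element of this subalgebra has at most two positive eigenvalues. We determine the Lie algebra from the eigenspaces of this one element. The proof uses no symmetric spaces, no totally geodesic submanifolds and no classification of simple Lie algebras.
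\\[1mm]
{\em MSC:} 22E46; 17B10; 53C29.
\\[1mm]
{\em Keywords:} Irreducible orthogonal representations; signature $(2,n)$; $\lsl_2$-triples; conformal holonomy.
\end{abstract}

\section{Background, result, and method}

For an indefinite scalar product of small index, irreducibility alone is nearly as restrictive as the curvature conditions behind Berger's list of holonomy groups. In index one it leaves only $SO_0(1,n)$. Di Scala and Olmos \cite{DO01} showed this geometrically, and there are now also a dynamical proof \cite{BZ04}, an algebraic proof \cite{BH04} and a proof by totally geodesic orbits \cite{DLN05}. This note is about index two, where the answer was found by Di Scala and Leistner.

\begin{theo}[\cite{DL11}]\label{main}
Let $n\ge 1$. A connected Lie subgroup $G\subset SO(2,n)$ is irreducible on $\R^{2,n}$ if and only if it is conjugate in $O(2,n)$ to one of these groups:
\begin{enumerate}
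\item $SO_0(2,n)$;
\item for $n=2p$: $U(1,p)$ and, if $p>1$, also $SU(1,p)$ and $S^1\cdot SO_0(1,p)$;
\item for $n=3$: $SO_0(1,2)$ in its irreducible representation of dimension five.
\end{enumerate}
\end{theo}

Here $G$ is not assumed to be closed. The theorem supplied the candidates for irreducible conformal holonomy in Lorentzian signature, a classification that was completed in \cite{ADL14}. It is also used to determine the Zariski closures of anti-de Sitter quasi-Fuchsian groups \cite[Section~3]{GM18}.

The proof in \cite{DL11} is the only complete one known to us. It starts with an analysis of tensor products, which reduces the problem to unitary groups and simple groups. The theorem of Karpelevich and Mostow then gives a totally geodesic orbit in complex hyperbolic space or in the Lie ball. The group is identified from the lists of totally geodesic submanifolds of these spaces, which for the Lie ball come from the work of Chen and Nagano \cite{CN77} and Klein \cite{Kle08}. Related questions have been treated with restricted roots and weights: Oh and Witte \cite{OW02} study simple subgroups of real rank one in $SO(2,n)$, and Bogachev \cite{Bog26} studies irreducible subgroups in index three whose hyperbolic elements have at most two expanding directions. Both appeal to the classification of real simple Lie algebras of small real rank.

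\bigskip

We use none of these results. Our proof has three steps.
\begin{enumerate}
\item The Lie algebra $\g$ of $G$ contains $\lsl(2,\R)$. The eigenspaces of its diagonal element $H$ for positive eigenvalues span a null subspace, so there are at most two such eigenvalues, counted with multiplicity.
\item If $\g$ is unitary, then one triple bracket determines the eigenspaces of $\ad H$ in $\g$. This gives the groups in item 2.
\item Otherwise either $\g=\lsl(2,\R)$ and $n=3$, or $\g$ is normalised by a boost. An irreducible subalgebra that is normalised by a boost is all of $\so(2,n)$.
\end{enumerate}

Several ingredients are known, and we prove them only to keep the argument self-contained. The discussion of invariant endomorphisms in Lemma~\ref{start} follows \cite{DLN05}. Lemma~\ref{top} is the usual highest weight argument. A statement of the same kind as Lemma~\ref{boost}, for general linear groups, is obtained in \cite[Section~4]{ADLM25} from the lists of minuscule and quasi-minuscule representations. The separate treatment of the unitary case is taken from \cite{DL11}. The triple bracket we use there is modelled on the curvature computation which shows that a totally geodesic submanifold of a non-flat complex space form is complex or totally real (cf.\ \cite{Wol63}). Our contribution is the observation that these elementary tools, applied to an arbitrary $\lsl(2,\R)\subset\g$, already give the whole list.

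\section{Algebraic preliminaries}

\subsection{Notation and textbook facts}

Let $V=\R^{2,n}$, with a scalar product $\la\cdot,\cdot\ra$ that has two negative and $n\ge1$ positive directions. A subspace is {\em null} if the scalar product vanishes on it. Null subspaces have dimension at most two. We identify $\Lambda^2V$ with $\so(V)$ by
\[
(x\wedge y)v=\la y,v\ra x-\la x,v\ra y,\qquad\text{so that}\qquad [A,x\wedge y]=Ax\wedge y+x\wedge Ay
\]
for $A\in\so(V)$. An irreducible subalgebra $\g\subset\so(V)$ is {\em of real type} if it is also irreducible on $V^\C=V\otimes\C$.

Besides Schur's lemma, Lie's theorem and the simplicity of $\su(1,p)$, we use the following facts.
\begin{description}
\item[(F1)] An irreducible linear Lie algebra is the direct sum of its centre and a semisimple ideal \cite[Ch.~I, \S6.4]{Bou89}.
\item[(F2)] If a real semisimple Lie algebra has no subalgebra isomorphic to $\lsl(2,\R)$, then every connected Lie group with this Lie algebra is compact \cite[Proposition~6.52 and Theorem~4.69]{Kna02}.
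\item[(F3)] Let $H,E,F$ be the standard basis of $\lsl(2,\R)$, with $[H,F]=-2F$. Every finite-dimensional real $\lsl(2,\R)$-module is a direct sum of modules $P_k$ of binary forms of degree $k\ge0$. The module $P_k$ and its complexification are irreducible, and $H$ acts on $P_k$ with the simple eigenvalues $k,k-2,\dots,-k$ \cite[Section~I.9]{Kna02}. In particular, in any such module the eigenvalues $\lambda$ and $-\lambda$ of $H$ have equal multiplicity, and $F$ maps the $1$-eigenspace bijectively onto the $(-1)$-eigenspace.
\end{description}

\subsection{Invariant endomorphisms and a copy of $\lsl(2,\R)$}

\begin{lem}\label{start}
Let $\g\subset\so(V)$ be irreducible.
\begin{enumerate}
\item[(a)] If $\g$ is not of real type, then $n=2p$ and $\g$ is conjugate to a subalgebra of $\lu(1,p)$.
\item[(b)] $\g$ has a subalgebra $\s\simeq\lsl(2,\R)$.
\end{enumerate}
\end{lem}

\begin{proof}
The endomorphisms of $V$ that commute with $\g$ form a division algebra $\mathcal D$, which is closed under taking adjoints. We claim that every self-adjoint $A\in\mathcal D$ is a real scalar. If not, the field $\R[A]$ is isomorphic to $\C$ and contains a self-adjoint $I$ with $I^2=-\Id$. Since $\la Ix,Ix\ra=-\la x,x\ra$, we have $n=2$. Then $\g$ preserves the non-degenerate symmetric complex bilinear form $\la x,y\ra-\ii\la Ix,y\ra$ on $(V,I)\simeq\C^2$. Hence it preserves each of the two isotropic lines of this form, contrary to irreducibility.

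If $J\in\mathcal D$ is skew and non-zero, then $J^2$ is a real scalar by the claim, and it is negative because $\mathcal D$ has no zero divisors. So $J$ is a multiple of an orthogonal complex structure.

(a) Let $M\subset V^\C$ be a proper non-zero invariant complex subspace. Both $M\cap\overline M$ and $M+\overline M$ are complexifications of invariant subspaces of $V$, so $V^\C=M\oplus\overline M$. The map that equals $\ii$ on $M$ and $-\ii$ on $\overline M$ restricts to a non-scalar element of $\mathcal D$. Its skew part is non-zero by the claim. Thus $\g$ commutes with an orthogonal complex structure.

(b) The centre $\z$ of $\g$ consists of skew elements of $\mathcal D$. Each non-zero one generates a circle, so $\exp\z$ is compact. If (b) fails, then by (F1) and (F2) the connected subgroup with Lie algebra $\g$ is compact. It therefore preserves a positive definite scalar product $\la A\,\cdot,\cdot\ra$, where $A\in\mathcal D$ is self-adjoint. As $V$ is indefinite, $A$ is not a scalar. This contradicts the claim.
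\end{proof}

Given an irreducible $\g$, we fix such a subalgebra $\s$ with standard basis $H,E,F$. Since $H$ is skew, its eigenspaces satisfy $V_\lambda\perp V_\mu$ unless $\lambda+\mu=0$, and $V_{-\lambda}$ is dual to $V_\lambda$. Consequently
\begin{equation}\label{L}
L:=\bigoplus_{\lambda>0}V_\lambda\quad\text{is null, and}\quad 1\le\dim L\le2 .
\end{equation}

\subsection{The top eigenspace and boosts}

In the next lemma, subspaces and spans in $M$ are taken over the ground field of $M$.

\begin{lem}\label{top}
Let $M$ be a finite-dimensional real or complex vector space and let $\g\subset\gl(M)$ be a real Lie algebra that acts irreducibly. Let $B\in\gl(M)$ be diagonalisable with real eigenvalues, and suppose that $[B,\g]\subset\g$. Denote the eigenspaces of $B$ in $M$ by $M_\lambda$ and those of $\ad B$ in $\g$ by $\g_\lambda$.
\begin{enumerate}
\item[(a)] If $a$ is the largest eigenvalue of $B$, then $\g_0$ is irreducible on $M_a$.
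\item[(b)] If the non-zero eigenvalues of $B$ are $1$ and $-1$, then $M_0$ is spanned by $\g_{-1}M_1$, and also by $\g_1M_{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\g=\bigoplus\g_\lambda$ and $\g_\lambda M_\mu\subset M_{\lambda+\mu}$. Let $0\ne K\subset M_a$ be a $\g_0$-invariant subspace, and let $N$ be the span of all vectors
\[
Y_1\cdots Y_kv\qquad\text{with } k\ge0,\quad v\in K,\quad Y_j\in\g_{\lambda_j},\quad \lambda_j<0 .
\]
Then $\g K\subset N$, since $\g_\lambda K=0$ for $\lambda>0$. The identity $AY_1=Y_1A+[A,Y_1]$ and induction on $k$ give $\g N\subset N$. So $N=M$. Only the vectors with $k=0$ contribute to $M_a$. Hence $K=M_a$, which is (a). In (b), only the vectors with $k=1$ and $\lambda_1=-1$ contribute to $M_0$. For the last assertion, replace $B$ by $-B$.
\end{proof}

A {\em boost} is an element $e\wedge f\in\so(V)$, where $e$ and $f$ are null vectors with $\la e,f\ra=1$. It acts by $1$ on $e$, by $-1$ on $f$, and by $0$ on $\{e,f\}^\perp$.

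\begin{lem}\label{boost}
If $\g\subset\so(V)$ is irreducible and $[B,\g]\subset\g$ for some boost $B$, then $\g=\so(V)$.
\end{lem}

\begin{proof}
Write $B=e\wedge f$ and $W=\{e,f\}^\perp$. The eigenspaces of $\ad B$ in $\so(V)$ for $1,0,-1$ are $e\wedge W$, $\R B\oplus\Lambda^2W$ and $f\wedge W$. For $x\in W$ we have $(e\wedge x)f=(f\wedge x)e=-x$. So Lemma~\ref{top}(b) says that $\g$ contains all of $e\wedge W$ and $f\wedge W$. Hence it contains
\[
[e\wedge x,f\wedge y]=-x\wedge y-\la x,y\ra B\qquad\text{for all }x,y\in W .
\]
Taking $x=y$ non-null we get $B\in\g$, and then $\Lambda^2W\subset\g$.
\end{proof}

\section{Irreducible subalgebras of $\lu(1,p)$}

In this section $n=2p$, and $V=\C^{1,p}$ carries a Hermitian form $h$ with real part $\la\cdot,\cdot\ra$.

\begin{theo}\label{unitary}
Let $\g\subset\lu(1,p)$ be irreducible on $\R^{2,2p}$. Then $\g$ is $\lu(1,p)$ or $\su(1,p)$, or else $p>1$ and $\g$ is conjugate to $\ii\R\oplus\so(1,p)$.
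\end{theo}

\begin{proof}
The eigenspaces of $H$ are complex, so by \eqref{L} the space $L$ is a complex line. We rescale $H$ so that it acts on $L$ by $1$. Choose $e\in V_1$ and $f\in V_{-1}$ with $h(e,f)=1$, and a unitary basis of the positive definite space $V_0$. In block form with respect to $V=\C e\oplus\C^{p-1}\oplus\C f$, put
\[
Z=\begin{pmatrix}0&0&\ii\\0&0&0\\0&0&0\end{pmatrix},\quad
X(x)=\begin{pmatrix}0&-x^*&0\\0&0&x\\0&0&0\end{pmatrix},\quad
Y(y)=\begin{pmatrix}0&0&0\\-y&0&0\\0&y^*&0\end{pmatrix}
\]
and $D(c,C)=\diag(c,C,-\bar c)$. Here $x,y\in\C^{p-1}$, $c\in\C$, $C\in\lu(p-1)$, and $^*$ is the conjugate transpose. The eigenspaces of $\ad H$ in $\lu(1,p)$ for $2,1,0,-1,-2$ are $\R Z$, $\{X(x)\}$, $\{D(c,C)\}$, $\{Y(y)\}$ and $\R Z^t$. Matrix multiplication gives
\begin{align}
[Z,Y(y)]&=X(\ii y), & [X(x),X(x')]&=-2\im(x^*x')\,Z,\label{br1}\\
[X(x),Y(y)]&=D(x^*y,\,xy^*-yx^*), & [D(c,C),X(x)]&=X(Cx+\bar cx).\label{br2}
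\end{align}
Write $\g_1=X(U)$ and $\g_{-1}=Y(U')$, with real subspaces $U,U'\subset\C^{p-1}$. Since $X(x)f=x$ and $Y(y)e=-y$, Lemma~\ref{top}(b) shows that each of $U$ and $U'$ spans $\C^{p-1}$ over $\C$. By (F3), $\dim\g_\lambda=\dim\g_{-\lambda}$. Computing $[[X(x),Y(y)],X(x)]$ from \eqref{br2}, we find
\begin{equation}\label{triple}
2(y^*x)\,x-|x|^2y\ \in\ U\qquad\text{for all }x\in U,\ y\in U'.
\end{equation}

{\em Case 1: $Z\in\g$.} Let $y\in U'$. Then $\ii y\in U$ by \eqref{br1}, and \eqref{triple} with $x=\ii y$ gives $-3|y|^2y\in U$. Thus $U\supset U'+\ii U'=\C^{p-1}$. As $\dim\g_\lambda=\dim\g_{-\lambda}$, it follows that $\g$ contains the full eigenspaces of $\ad H$ for $\pm1$ and $\pm2$. The subalgebra they generate is also normalised by the $0$-eigenspace, so it is a non-zero ideal of the simple algebra $\su(1,p)$. Hence $\g\supset\su(1,p)$, and $\g$ is $\su(1,p)$ or $\lu(1,p)$.

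{\em Case 2: $Z\notin\g$.} Now $\g_{\pm2}=0$, and by \eqref{br1} the Hermitian product is real on $U$. An orthonormal basis of $U$ is therefore a unitary basis of $\C^{p-1}$, and we may assume that $U=\R^{p-1}$. For $y\in U'$ take $x=\im y\in U$ in \eqref{triple}. The resulting vector has imaginary part $-3|x|^2x$, so $x=0$. Thus $U'\subset U$, and $U'=U$ by dimension.

The real matrices in $\lu(1,p)$ form a standard copy of $\so(1,p)$. It is spanned by $H$ and the matrices $X(x)$, $Y(y)$, $[X(x),Y(y)]$ with $x,y$ real, so it lies in $\g$. Conversely, let $D(c,C)\in\g_0$. By \eqref{br2}, $C+\bar c\,\Id$ preserves $U$ and so is real. Then $D(c,C)-\ii(\im c)\Id$ is real as well. This shows that
\[
\so(1,p)\subset\g\subset\ii\R\oplus\so(1,p).
\]
Since $\so(1,p)$ preserves $\R^{p+1}\subset\C^{p+1}$, irreducibility gives $\g=\ii\R\oplus\so(1,p)$. Finally $p>1$, because $\g\supset\s$ is not abelian.
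\end{proof}

\section{Irreducible subalgebras of real type}

\begin{theo}\label{real}
Let $\g\subset\so(V)$ be irreducible and of real type. Then $\g=\so(V)$, or else $n=3$, $\g\simeq\lsl(2,\R)$ and $V\simeq P_4$.
\end{theo}

\begin{proof}
By \eqref{L} there are three possibilities for the positive eigenvalues of $H$.

\medskip
{\em Case 1: one simple eigenvalue.} Then $H$ is a multiple of a boost, and $\g=\so(V)$ by Lemma~\ref{boost}.

\medskip
{\em Case 2: one double eigenvalue $a$.} The subspace $V_a\oplus V_{-a}$ has signature $(2,2)$, so its orthogonal complement $V_0$ is positive definite. By Lemma~\ref{top}(a), applied to $V^\C$, the centraliser $\g_0$ of $H$ in $\g$ is irreducible on $L^\C\simeq\C^2$. By Lie's theorem, the image of $\g_0$ in $\gl(L)$ is not solvable. Its derived algebra is then a non-solvable subalgebra of the three-dimensional algebra $\lsl(L)$, and so equals $\lsl(L)$. The image also contains $H|_L=a\,\Id$. Hence it is all of $\gl(L)$.

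Let $e,e'$ be a basis of $L=V_a$ and let $f,f'$ be the dual basis of $V_{-a}$. Choose $A\in\g_0$ with $Ae=e$ and $Ae'=0$. As $A$ is skew and preserves the eigenspaces of $H$,
\[
A=B+C\qquad\text{with } B=e\wedge f\ \text{ and }\ C\in\so(V_0).
\]
On $\so(V)^\C$ the operators $\ad B$ and $\ad C$ commute and are diagonalisable, the first with real eigenvalues and the second, since $V_0$ is definite, with imaginary ones. So $\ad A$ is diagonalisable, and $\ad B$ acts on its $\lambda$-eigenspace by $\re\lambda$. Thus $\ad B$ preserves every $\ad A$-invariant subspace, in particular $\g^\C$. Hence $[B,\g]\subset\g$, and $\g=\so(V)$ by Lemma~\ref{boost}.

\medskip
{\em Case 3: two simple eigenvalues.} By (F3), the skew form $\la Fx,y\ra$ is non-degenerate on $V_1$. As $\dim V_1\le1$, we get $V_1=0$. So the $\s$-module $V$ contains $P_k$ only for even $k$. Each non-trivial summand contributes to $V_2$, and $\dim V_2\le1$. Hence there is exactly one non-trivial summand $T$. It carries both positive eigenvalues, so $T\simeq P_4$. We obtain $V=T\oplus W$, where $T=\s V$ and $W=T^\perp$ is the subspace annihilated by $\s$. The non-degenerate subspace $T$ contains the null plane $L$, so $W$ is positive definite.

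The eigenvalues of $H$ on $\Lambda^2T$ are $\pm6,\pm4,\pm2,\pm2,0,0$. Thus $\Lambda^2T=\s\oplus Q$ with $Q\simeq P_6$, and
\[
\so(V)=\s\ \oplus\ Q\ \oplus\ (T\wedge W)\ \oplus\ \Lambda^2W
\]
is the decomposition into isotypic components, of types $P_2$, $P_6$, $P_4$ and $P_0$. The submodule $\g$ is the sum of its intersections with them.

If $\g\cap Q\ne0$, then $\g\supset\Lambda^2T$. If $\g\cap(T\wedge W)\neq0$, then this intersection contains an eigenvector of $\ad H$ with eigenvalue $4$. It has the form $t\wedge w$ with $t\in V_4$ and $0\ne w\in W$, and it generates the submodule $T\wedge w$. Since
\[
[x\wedge w,y\wedge w]=-\la w,w\ra\,x\wedge y\qquad\text{for }x,y\in T,
\]
we again get $\g\supset\Lambda^2T$. In both situations $\g$ contains a boost, so $\g=\so(V)$ by Lemma~\ref{boost}. In the remaining situation $\g\subset\s\oplus\Lambda^2W$ preserves $T$. Then $V=T$ and $\g=\s$.
\end{proof}

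\section{Proof of Theorem \ref{main}}

A connected Lie subgroup is determined by its Lie algebra and has the same invariant subspaces. So let $\g\subset\so(2,n)$ be irreducible.

If $\g$ is not of real type, then Lemma~\ref{start}(a) and Theorem~\ref{unitary} lead to the groups in item~2. The algebra $\su(1,1)$ does not occur: it is spanned by $H$, $Z$ and $Z^t$, which preserve $\R e\oplus\R\,\ii f$.

If $\g$ is of real type, then by Theorem~\ref{real} either $G=SO_0(2,n)$, or $n=3$ and $\g\simeq\lsl(2,\R)$ acts as on $P_4$. Any two subalgebras of the second kind are conjugate by a linear automorphism of $V$. By Schur's lemma this automorphism multiplies the scalar product by a real constant. The constant is positive because the signature $(2,3)$ is not neutral, so a multiple of the automorphism lies in $O(2,3)$. This gives item~3.

The easy converse is checked in the appendix.\hfill$\Box$

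\appendix
\section{Irreducibility of the groups in the list}

The algebras $\so(m,\C)$ for $m\ge3$ and $\lsl(m,\C)$ for $m\ge2$ are irreducible on $\C^m$. Hence $SO_0(2,n)$ is irreducible, and the groups in item~2 preserve no proper non-zero complex subspace of $\C^{1,p}$. This settles $U(1,p)$ and $S^1\cdot SO_0(1,p)$, since they contain $\ii\,\Id$.

Suppose that $SU(1,p)$ preserves a proper non-zero real subspace $M$. Then $M\cap\ii M=0$ and $M+\ii M=\C^{1,p}$, so $\su(1,p)$ consists of real matrices in a suitable basis. For $p>1$ this is impossible, because $\su(1,p)$ has an element with eigenvalues $-p\ii,\ii,\dots,\ii$.

Finally, let $SO_0(1,2)$ act by conjugation on the trace-free self-adjoint endomorphisms of $\R^{1,2}$. The invariant form $\tr(AB)$ has signature $(2,3)$. Since $\R^{1,2}\simeq P_2$ and $\mathrm{Sym}^2P_2\simeq P_4\oplus P_0$, this module is $P_4$, which is irreducible.

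\end{document}
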